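\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bp}{\bullet}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\rk}{rk}

\title{Subgroups and intersections in free-times-abelian groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Delgado and Ventura classified the subgroups of a free-times-abelian group by Stallings automata with abelian labels, and described intersections of finitely generated subgroups by Cayley digraphs of abelian groups. We give a short proof of these results, with all their algorithmic conclusions, from classical Stallings theory and linear algebra over $\ZZ$.

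\medskip\noindent
The underlying automaton is always built first and labelled afterwards. The labels come from one row reduction when the subgroup is given by generators, and from one linear system per basis element when it is an intersection, whether finitely generated or not.
\end{abstract}

\section{Introduction}

A subgroup of a free group $F$ is determined by a labelled graph, its Stallings automaton, which is finite and computable when the subgroup is finitely generated \cite{Sta,KM}. Bases, membership, index and intersections can all be read from these graphs. The method has been adapted to many other groups; see the introduction of \cite{DLLRW} for an overview.

This note concerns the adaptation to $G=F\times A$, with $F$ free of finite rank and $A$ finitely generated abelian, due to Delgado and Ventura \cite{DV22}; see also \cite{Del}. Their main result has two parts. The first is a bijection between subgroups of $G$ and normalized \emph{enriched automata}, computable for finitely generated subgroups \cite[Theorem~3.7]{DV22}. The second describes the intersection of two finitely generated subgroups by a Cayley digraph of an abelian group, and constructs its automaton effectively, even when that automaton is infinite \cite[Theorems~4.14, 4.20 and~4.26]{DV22}. We prove both parts in their original generality, torsion in $A$ included.

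The proofs in \cite{DV22} carry the abelian labels through every operation on graphs. For the bijection, this requires two transformations that move labels and two kinds of enriched folding. For intersections, it requires doubly enriched automata, their equalization, matrices comparing three free bases and, to reach the infinite case, a further construction called vertex expansion. We need none of these. The labels are the values of a single homomorphism on a free basis, so they can be computed once the graph is known. For a subgroup given by generators, this computation is linear because the subgroup contains the commutator subgroup of its projection to $F$. For an intersection, the graph is given by a formula, and one breadth-first search handles the finite and infinite cases together.

The theorems are those of \cite{DV22}, and several ingredients of our proof are also known. Lemma~\ref{lem:goursat} is a case of Goursat's lemma \cite{Gou}. Completions, bases and the first solution of the intersection problem (for $A$ free abelian) come from \cite{DV13}, where bases are found by tracking Nielsen transformations in both directions; see \cite{DRV} for multiple intersections. Lemma~\ref{lem:kernel} is a coordinate-free form of \cite[Proposition~4.12]{DV22}, and the step from it to a Cayley digraph follows that paper. The automaton of Definition~\ref{def:diff} is the derived graph of a voltage graph \cite{GrT}. Its vertices are those of the $\mathbb{A}$-product of \cite{DLLRW}, a general construction for graphs of groups, and the idea of recording a difference in each vertex appears in the study of equalizers \cite{GoT,LZ}. No result of these works is assumed here. We rely only on the classical facts in Theorem~\ref{thm:stallings} and on normal forms of integer matrices.

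In Section~\ref{sec:groups} we encode subgroups of $G$ by homomorphisms. In Section~\ref{sec:automata} we prove the bijection (Theorem~\ref{thm:bijection}). In Section~\ref{sec:intersections} we describe intersections (Theorem~\ref{thm:cayley}) and compute them (Theorem~\ref{thm:algorithm}). Section~\ref{sec:index} treats the index, and Section~\ref{sec:examples} contains two examples.

\medskip
Our notation follows \cite{DV22}. Maps act on the right, vectors are rows, and $\vc e_i$ is the $i$-th standard basis vector. Calligraphic letters stand for subgroups of $G$, and bold letters for abelian elements and matrices.

\section{Free-times-abelian groups}\label{sec:groups}

Fix a free group $F$ with finite basis $X$, and an abelian group $A$ given as a finite direct sum of cyclic groups. We write the elements of $G=F\times A$ as $wt^{\vc a}$, so that $ut^{\vc a}\,vt^{\vc b}=uv\,t^{\vc a+\vc b}$, and denote by $\pi\colon G\to F$ the projection. If $wt^{\vc a}$ belongs to a subgroup $\HH$, then $\vc a$ is called a \emph{completion} of $w$ in $\HH$.

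\begin{lem}[Goursat]\label{lem:goursat}
The subgroups of $G$ correspond bijectively to the triples $(H,L,\varphi)$, where $H\leqslant F$, $L\leqslant A$ and $\varphi\colon H\to A/L$ is a homomorphism, through
\[
(H,L,\varphi)\ \longmapsto\ \{\,wt^{\vc a} : w\in H,\ \vc a\in w\varphi\,\}.
\]
\end{lem}

\begin{proof}
The displayed set is a subgroup $\HH$. It determines the triple, since $H=\HH\pi$, $L=\HH\cap A$, and $w\varphi$ is the set of completions of $w$. Conversely, given any subgroup $\HH$, define $H$, $L$ and $\varphi$ by these three rules. Each $w\varphi$ is a coset of $L$, because $L$ is the kernel of $\pi|_{\HH}$. The sum of a completion of $u$ and a completion of $v$ is a completion of $uv$, so $\varphi$ is a homomorphism.
\end{proof}

A \emph{basis} of $\HH$ consists of elements $w_jt^{\vc a_j}\in\HH$, one for each member $w_j$ of a free basis of $H$, together with a generating set of $L$ of least size. It generates $\HH$, since it generates both the kernel and the image of $\pi|_{\HH}$. As $L$ is always finitely generated, $\HH$ is finitely generated if and only if $H$ is.

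By \emph{linear algebra} we mean the standard algorithms based on Hermite and Smith normal forms \cite[Chapter~8]{Sims}. In a finitely generated abelian group they decide membership in a subgroup, intersect subgroups and cosets, present quotients, and give the order and a smallest generating set of a subgroup.

\section{Enriched automata}\label{sec:automata}

An \emph{$X$-automaton} $\Gamma$ is a digraph with a basepoint $\bp$ and with arcs labelled in $X^{\pm}=X\sqcup X^{-1}$, in which each $x$-arc $e$ is paired with an $x^{-1}$-arc $e^{-1}$ in the opposite direction. Arcs labelled in $X$ are \emph{positive}. A \emph{$\bp$-walk} is a closed walk at $\bp$. The elements of $F$ read along $\bp$-walks form the subgroup $\gen\Gamma$ \emph{recognized} by $\Gamma$.

A walk is \emph{reduced} if it never backtracks, and $\core(\Gamma)$ is the union of the reduced $\bp$-walks. The core also recognizes $\gen\Gamma$, and the component of $\bp$ consists of the core with trees hanging from it. We call $\Gamma$ \emph{deterministic} if distinct arcs with the same origin have distinct labels, and \emph{reduced} if it is deterministic and equal to its core. The \emph{Schreier automaton} $\Sch(H,X)$ of $H\leqslant F$ has the cosets $Hu$ as vertices, basepoint $H$, and an $x$-arc from $Hu$ to $Hux$ for each $x\in X^{\pm}$. Its core is the \emph{Stallings automaton} $\St(H,X)$.

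Let $T$ be a spanning tree of a connected automaton, and let $e$ be a positive arc outside $T$. The \emph{petal} of $e$ is the reduced $\bp$-walk that follows $T$ to $e$, crosses $e$, and returns within $T$. We denote the word it reads by $w_e$.

\begin{thm}[Stallings \cite{Sta}; see also \cite{KM}]\label{thm:stallings}
\leavevmode
\begin{enumerate}
\item[(a)] The maps $H\mapsto\St(H,X)$ and $\Gamma\mapsto\gen\Gamma$ are inverse bijections between subgroups of $F$ and isomorphism classes of reduced $X$-automata. The automaton $\St(H,X)$ is finite if and only if $H$ is finitely generated, and it is then computable from generators of $H$.
\item[(b)] If $\Gamma$ is connected and deterministic, with spanning tree $T$, then the words $w_e$ form a free basis of $\gen\Gamma$, and $\core(\Gamma)$ is the union of $\bp$ and the petals.
\item[(c)] The intersection of two finitely generated subgroups of $F$ has a finite basis, computable from their generators.
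\item[(d)] A finitely generated $H$ has finite index if and only if every letter of $X^{\pm}$ can be read at every vertex of $\St(H,X)$. In that case $\St(H,X)=\Sch(H,X)$.
\end{enumerate}
\end{thm}

Fix a total order $\preccurlyeq$ on $X^{\pm}$. Every connected deterministic automaton then has a canonical spanning tree $T_{\preccurlyeq}$, given by breadth-first search. Starting at $\bp$, process the vertices in order of discovery, examine the arcs leaving each one in increasing order of label, and keep those that reach a new vertex. The search never discovers a vertex of the core from inside a hanging tree, so $T_{\preccurlyeq}$ restricts to the canonical tree of the core.

\begin{defn}
An \emph{enriched automaton} consists of an $X$-automaton (its \emph{skeleton}), a \emph{basepoint subgroup} $L\leqslant A$, and an \emph{abelian label} $\vc a_e\in A$ on each arc, with $\vc a_{e^{-1}}=-\vc a_e$. The \emph{weight} of a walk is the sum of its abelian labels. The automaton \emph{recognizes} $wt^{\vc a}$ if some $\bp$-walk reads $w$ and has weight in $\vc a+L$.

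It is \emph{normalized} if its skeleton is reduced and $\vc a_e=\vc 0$ on $T_{\preccurlyeq}$. Two enriched automata are \emph{isomorphic mod $\bp$} if they have the same $L$ and some isomorphism of their skeletons preserves the abelian labels modulo $L$.
\end{defn}

In \cite{DV22} an arc has an abelian label at each end. Only the difference of the two is ever read, and normalization makes the initial label of each positive arc zero. The normalized automata there are therefore the same as ours.

\begin{thm}[Delgado--Ventura]\label{thm:bijection}
Sending an automaton to the set of elements it recognizes is a bijection from normalized enriched automata, up to isomorphism mod $\bp$, to subgroups of $G$. Finite automata correspond exactly to finitely generated subgroups, and on these the bijection is computable in both directions.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:stallings}(a), choosing a reduced skeleton amounts to choosing a subgroup $H\leqslant F$. Once $L$ is also chosen, the remaining data are the cosets $\vc a_e+L$ for the positive arcs $e$ outside $T_{\preccurlyeq}$. The $w_e$ are a free basis of $H$, so choosing these cosets amounts to choosing a homomorphism
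\begin{equation}\label{eq:labels}
\varphi\colon H\to A/L,\qquad w_e\varphi=\vc a_e+L .
\end{equation}
A $\bp$-walk whose arcs outside the tree are $e_1^{\epsilon_1},\dots,e_n^{\epsilon_n}$ reads $w=w_{e_1}^{\epsilon_1}\cdots w_{e_n}^{\epsilon_n}$ and has weight $\sum_i\epsilon_i\vc a_{e_i}\in w\varphi$. Hence the automaton recognizes the subgroup $\HH$ with triple $(H,L,\varphi)$, and the bijection is that of Lemma~\ref{lem:goursat}. The automaton is finite exactly when $H$, and so $\HH$, is finitely generated. The elements $w_et^{\vc a_e}$, with a smallest generating set of $L$, form a basis of $\HH$, which can be read off a finite automaton.

It remains to compute the automaton of $\HH=\gen{u_1t^{\vc c_1},\dots,u_kt^{\vc c_k}}$. Compute the skeleton $\St(H,X)$, where $H=\gen{u_1,\dots,u_k}$, and its petal words $w_1,\dots,w_p$. Let $\rho\colon H\to\ZZ^p$, $w_j\mapsto\vc e_j$, be the abelianization; we obtain $u_i\rho$ by reading $u_i$ and counting, with signs, the crossings of each arc outside the tree. The $k$ rows $(u_i\rho\mid\vc c_i)$ generate the image $R$ of $\HH$ under
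\[
\rho\times\mathrm{id}\colon H\times A\to\ZZ^p\times A .
\]
The kernel $[H,H]$ of this map lies in $\HH$, because $[ut^{\vc a},vt^{\vc b}]=[u,v]$. So, for $w\in H$,
\begin{equation}\label{eq:linear}
wt^{\vc a}\in\HH\iff (w\rho\mid\vc a)\in R .
\end{equation}
Since the $u_i\rho$ generate $\ZZ^p$, the integer row operations that put the left block in Hermite normal form turn our $k$ rows into
\[
(\vc e_1\mid\vc a_1),\ \dots,\ (\vc e_p\mid\vc a_p),\quad (\vc 0\mid\vc b_1),\ \dots,\ (\vc 0\mid\vc b_{k-p}).
\]
These still generate $R$. By \eqref{eq:linear}, $L=\gen{\vc b_1,\dots,\vc b_{k-p}}$ and $\vc a_j\in w_j\varphi$. Thus we have found the basepoint subgroup and the labels.
\end{proof}

We write $\St(\HH,X)$ for the automaton corresponding to $\HH$. The proof applies unchanged to any other choice of a spanning tree in each skeleton.

\begin{cor}\label{cor:membership}
Given finitely many generators of $\HH\leqslant G$, one can compute a basis of $\HH$, decide membership in $\HH$, and compute the completions of any $w\in F$.
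\end{cor}

\begin{proof}
A basis was found above. Read the reduced word $w$ from $\bp$ in $\St(\HH,X)$. If it spells a $\bp$-walk, of weight $\vc c$, then its set of completions is $\vc c+L$; otherwise it has none. Finally, $wt^{\vc a}\in\HH$ if and only if $\vc a$ is a completion of $w$.
\end{proof}

\section{Intersection of subgroups}\label{sec:intersections}

In a free group, two finitely generated subgroups have finitely generated intersection \cite{How}. This fails in $F_2\times\ZZ$ (see Section~\ref{ssec:mold}). The \emph{subgroup intersection problem} therefore asks first whether the intersection is finitely generated, and then, if it is, for generators.

Let $\HH_1,\HH_2\leqslant G$ be finitely generated, with triples $(H_i,L_i,\varphi_i)$, and put $K=H_1\cap H_2$. The difference of a coset of $L_1$ and a coset of $L_2$ is a coset of $L_1+L_2$, so we have a homomorphism
\[
\psi\colon K\to A/(L_1+L_2),\qquad w\psi=w\varphi_1-w\varphi_2 .
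\]
Let $N$ be its kernel and $D$ its image.

\begin{lem}\label{lem:kernel}
The triple of $\HH_1\cap\HH_2$ is $(N,\ L_1\cap L_2,\ w\mapsto w\varphi_1\cap w\varphi_2)$. In particular, $(\HH_1\cap\HH_2)\pi=N$.
\end{lem}

\begin{proof}
Only elements $w\in K$ can have completions in $\HH_1\cap\HH_2$, and these form the set $w\varphi_1\cap w\varphi_2$. It is nonempty if and only if $\vc 0\in w\varphi_1-w\varphi_2$. For $w=1$ it is $L_1\cap L_2$.
\end{proof}

Let $B=\{w_1,\dots,w_r\}$ be a free basis of $K$. For an abelian group $C$ generated by $g_1,\dots,g_r$, possibly repeated or zero, the \emph{Cayley multidigraph} $\Cay(C,(g_i)_i)$ is the $B$-automaton with vertex set $C$, basepoint $0$, and a $w_i$-arc from $c$ to $c+g_i$ for all $c$ and $i$.

To express the next theorem in the coordinates of \cite{DV22}, let $M$ be the kernel of $\ZZ^r\to D$, $\vc e_i\mapsto w_i\psi$. This is the lattice called $M$ there, since the $i$-th row of their difference matrix represents $w_i\psi$. Write a basis of $M$ as the rows of an $s\times r$ matrix $\vc M$. Let $\vc{PMQ}$ be its Smith normal form, with $\vc P$ and $\vc Q$ invertible over $\ZZ$ and diagonal entries $\delta_1,\dots,\delta_s$, and put $\delta_i=0$ for $s<i\leq r$.

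\begin{thm}[Delgado--Ventura]\label{thm:cayley}
The subgroup $N=(\HH_1\cap\HH_2)\pi$ of $K$ satisfies
\[
\Sch(N,B)\ \cong\ \Cay\big(D,(w_i\psi)_i\big)\ \cong\ \Cay\Big(\bigoplus_{i=1}^r\ZZ/\delta_i\ZZ,\ (\vc e_i\vc Q)_i\Big).
\]
Moreover, either $N$ is trivial or this automaton is $\St(N,B)$.
\end{thm}

\begin{proof}
The first isomorphism is $Nw\mapsto w\psi$. The second is induced by the group isomorphisms $D\cong\ZZ^r/M\cong\ZZ^r/M\vc Q$, which send $w_i\psi$ to the class of $\vc e_i$ and then to that of $\vc e_i\vc Q$. Here $M\vc Q$ is the row space of $\vc{PMQ}$.

Suppose $N\neq1$, and work with words over $B$. Being normal, $N$ contains a cyclically reduced word $z\neq1$. Let $u$ be any reduced word. Since $z$ and $z^{-1}$ start with different letters, we may assume that $uz$ is reduced. For $n>|u|$, the reduced form of $uz^nu^{-1}\in N$ then starts with $u$. So every reduced walk from $\bp$ extends to a reduced $\bp$-walk, and $\Sch(N,B)$ is its own core.
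\end{proof}

\begin{cor}\label{cor:rank}
If $D$ is finite, then $\rk N=1+|D|(r-1)$. If $D$ is infinite, then $N=1$ when $r=1$, and $\rk N=\infty$ when $r\geq2$. Hence the following are equivalent:
\begin{enumerate}
\item[(a)] $\HH_1\cap\HH_2$ is finitely generated;
\item[(b)] $r\leq1$, or $D$ is finite (that is, $s=r$);
\item[(c)] $N$ is trivial or has finite index in $K$.
\end{enumerate}
\end{cor}

\begin{proof}
If $D$ is finite, $\Sch(N,B)$ has $|D|$ vertices and $r|D|$ positive arcs, and so $r|D|-|D|+1$ petals. Let $D$ be infinite. If $r=1$, then $\psi$ is injective. If $r\geq2$, then $1\neq[w_1,w_2]\in N$, so $\St(N,B)$ is infinite by Theorem~\ref{thm:cayley}. The equivalences follow, since $K/N\cong D$ and $\HH_1\cap\HH_2$ is finitely generated exactly when $N$ is.
\end{proof}

To describe the intersection over the original alphabet $X$, we read a word in both automata at once and record the difference of the two weights.

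\begin{defn}\label{def:diff}
Let $\Gamma_i=\St(\HH_i,X)$, with vertex set $V_i$. The \emph{difference automaton} $\Pi$ is the ordinary $X$-automaton with vertex set $V_1\times V_2\times A/(L_1+L_2)$, basepoint $(\bp,\bp,0)$, and an arc
\[
(p_1,p_2,d)\ \xrightarrow{\ x\ }\ (q_1,\,q_2,\,d+\vc a_{e_1}-\vc a_{e_2})
\]
for each $d$ and each pair of $x$-arcs $e_i\colon p_i\to q_i$ in $\Gamma_i$ ($i=1,2$).
\end{defn}

\begin{thm}\label{thm:algorithm}
The automaton $\St(\HH_1\cap\HH_2,X)$ has skeleton $\core(\Pi)$ and basepoint subgroup $L_1\cap L_2$. Each positive arc $e$ outside $T_{\preccurlyeq}$ is labelled by any element of $w_e\varphi_1\cap w_e\varphi_2$. Furthermore, from finite generating sets of $\HH_1$ and $\HH_2$ one can algorithmically:
\begin{enumerate}
\item[(i)] decide whether $\HH_1\cap\HH_2$ is finitely generated and, if so, compute this automaton and a basis;
\item[(ii)] in every case, produce an increasing sequence of finite enriched automata whose union is this automaton;
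\item[(iii)] in every case, enumerate a basis of $\HH_1\cap\HH_2$ and decide which elements of $G$ belong to that basis.
\end{enumerate}
\end{thm}

\begin{proof}
A word spells a $\bp$-walk in $\Pi$ exactly when it spells $\bp$-walks in $\Gamma_1$ and $\Gamma_2$ whose weights agree modulo $L_1+L_2$. These weights are completions, so $\gen\Pi=\ker\psi=N$. Since $\Gamma_1$ and $\Gamma_2$ are deterministic, so is $\Pi$, and therefore $\core(\Pi)\cong\St(N,X)$. Lemma~\ref{lem:kernel} and \eqref{eq:labels} give the basepoint subgroup and the labels.

For the algorithm, compute $\Gamma_1$, $\Gamma_2$ and a smallest generating set of $L_1\cap L_2$, and output the basepoint. Run the breadth-first search from $\bp$ in $\Pi$, generating arcs by Definition~\ref{def:diff}. When the search first meets a pair $e^{\pm1}$ of arcs outside the tree, with $e$ positive, both ends of $e$ are already in the tree. Find $\vc a_e\in w_e\varphi_1\cap w_e\varphi_2$ by Corollary~\ref{cor:membership} and linear algebra. Add the petal of $e$ to the output, with label $\vc a_e$ on $e$ and $\vc 0$ on its tree arcs. By Theorem~\ref{thm:stallings}(b), the output exhausts $\core(\Pi)$, and the elements $w_et^{\vc a_e}$ together with the generators of $L_1\cap L_2$ form a basis. This proves (ii) and gives the enumeration in (iii).

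A petal is a reduced walk in a deterministic automaton, so its length is the reduced length of $w_e$. Hence every basis element with free part of length $n$ has appeared once the finitely many vertices within distance $n$ of $\bp$ have been processed. To decide whether $wt^{\vc a}$ is in the basis, run the search that far with $n=|w|$ and compare. This proves (iii).

For (i), compute a basis $B$ of $K$ by Theorem~\ref{thm:stallings}(c), then the elements $w_i\psi$, and then the order of the group $D$ that they generate. Corollary~\ref{cor:rank} now gives $\rk N$. If this is finite, stop the search as soon as $\rk N$ petals have been found.
\end{proof}

\begin{rem}
The labelling does not depend on how $\St(N,X)$ is obtained. For instance, when $D$ is finite, replacing each $w_i$-arc of the Cayley multidigraph by a path spelling $w_i$ gives an $X$-automaton recognizing $N$. One can fold it classically, take the core, and label the petals as above. This recovers the procedure of \cite[Theorem~4.20]{DV22}, with no abelian labels to carry through the foldings.
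\end{rem}

\section{Applications to the index of subgroups}\label{sec:index}

The index formula and the algorithms of \cite[Section~5]{DV22} also follow quickly.

\begin{prop}
Let $\HH\leqslant G$ have triple $(H,L,\varphi)$. If $U$ is a right transversal for $H$ in $F$ and $C$ is a transversal for $L$ in $A$, then $\{ut^{\vc c}:u\in U,\ \vc c\in C\}$ is a right transversal for $\HH$ in $G$. In particular, $[G:\HH]=[F:H]\,[A:L]$.

Given finitely many generators of $\HH$, one can decide whether the index is finite and, if so, compute it and a transversal. In every case one can compute a decision procedure for some right transversal.
\end{prop}

\begin{proof}
Consider the chain $\HH\leqslant\HH A=H\times A\leqslant G$. Since $\HH\cap A=L$, the set $C$ is a transversal for the first inclusion, while $U$ is one for the second. Their product is therefore a transversal for $\HH$ in $G$.

Now compute $\St(\HH,X)$. Theorem~\ref{thm:stallings}(d) decides whether $[F:H]$ is finite, and if so the paths from $\bp$ in $T_{\preccurlyeq}$ spell a transversal $U$. Linear algebra does the same for $L$. For the last claim, list $G$ effectively as $g_0,g_1,\dots$ without repetitions, and keep $g_j$ when $g_jg_i^{-1}\notin\HH$ for all $i<j$. This condition is decidable by Corollary~\ref{cor:membership}.
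\end{proof}

\section{Examples}\label{sec:examples}

In both examples $X=\{x,y\}$, $A=\ZZ$ and $\HH_2=\gen{x,y}$. Thus $\Gamma_2$ has one vertex and two loops labelled $0$, and $L_2=0$. Every completion in $\HH_2$ is zero, and so are all the labels of the intersection.

\subsection{Moldavanski's example}\label{ssec:mold}

Let $\HH_1=\gen{xt,y}$, as in \cite[Section~6.1]{DV22}. Then $\Gamma_1$ has one vertex, an $x$-loop labelled $1$ and a $y$-loop labelled $0$, and $L_1=0$. So $\Pi$ has vertex set $\ZZ$, with an $x$-arc $d\to d+1$ and a $y$-loop at each $d$. It is its own core, and $\HH_1\cap\HH_2$ has the infinite basis $\{x^dyx^{-d}:d\in\ZZ\}$.

\subsection{A parameterized example}

Let $\HH_1=\gen{x^n,\ x^{n+1}t,\ y}$ with $n\geq1$. Its projection is $F$, and the row reduction in Theorem~\ref{thm:bijection} is
\[
\left(\begin{array}{cc|c} n&0&0\\ n+1&0&1\\ 0&1&0\end{array}\right)
\ \longrightarrow\
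\left(\begin{array}{cc|c} 1&0&1\\ 0&1&0\\ 0&0&n\end{array}\right).
\]
So $\Gamma_1$ is as in the previous example, but with $L_1=n\ZZ$. Now $\Pi$ is an $x$-cycle of length $n$ with a $y$-loop at each vertex, and $\{x^n\}\cup\{x^dyx^{-d}:0\leq d<n\}$ is a basis of $\HH_1\cap\HH_2$. Subgroups of ranks $3$ and $2$ can therefore meet in a subgroup of arbitrarily large finite rank, as observed in \cite[Section~6.2]{DV22}.

\end{document}
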